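\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Bin}{Bin}

\title{Local resilience of homological connectivity\\ in random simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

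\begin{abstract}
A $d$-dimensional complex with complete $(d-1)$-skeleton is homologically
connected if its integral homology vanishes in degree $d-1$. It is
$\alpha$-resilient if this remains true whenever an adversary deletes at most an
$\alpha$-fraction of the $d$-faces at each $(d-1)$-face. We determine
asymptotically the resilience of the Linial--Meshulam random $2$-complex at every
step of its evolution. It equals $1/2$ when the last uncovered edge disappears,
stays there until the average degree reaches $(9+6\sqrt2)\log n$, and then
decreases along an explicit curve to $1/3$, the value for the complete complex.
In every dimension $d$ we prove that the resilience is at least $1/(d+1)-o(1)$
from the hitting time on, which is the best constant valid throughout this range.
We also determine the Cheeger constant at every step, for all coefficient groups
at once.
\end{abstract}

\section{Introduction}

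The study of random simplicial complexes began with the work of Linial and
Meshulam~\cite{LM} and of Meshulam and Wallach~\cite{MW}, who extended the
Erd\H{o}s--R\'enyi connectivity threshold to higher dimensions. The second of
these papers closes by asking for analogues of the finer results on the evolution
of random graphs. One family of such results, promoted by Sudakov and
Vu~\cite{SV}, concerns \emph{local resilience}: the proportion of edges that an
adversary must be allowed to delete at each vertex in order to destroy a given
property. We address the corresponding problem for homological connectivity.

Fix $d\ge1$ and a set $V$ of $n$ vertices. We call the $d$-subsets of $V$
\emph{ridges} and the $(d+1)$-subsets \emph{cells}. Our $d$-complexes contain
every ridge and are identified with their sets of cells. The degree
$\deg_Y(\sigma)$ of a ridge is the number of cells of $Y$ containing it, and
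$\delta(Y)$ is the minimum degree. We call $Y$ \emph{homologically connected} if
$\widetilde H_{d-1}(Y;\Z)=0$. For $d=1$ this is connectivity of graphs. For
$d\ge3$ it is equivalent, by the Hurewicz theorem, to topological
$(d-1)$-connectivity.

\begin{definition}[Resilience]
A $d$-complex $Y$ is \emph{$\alpha$-resilient} if $Y\setminus H$ is homologically
connected whenever $H\subseteq Y$ and $\deg_H(\sigma)\le\alpha\deg_Y(\sigma)$ for
all ridges $\sigma$. We write $\res(Y)$ for the least $\alpha\ge0$ for which $Y$
is not $\alpha$-resilient.
\end{definition}

The complete $d$-complex has resilience $1/(d+1)+o(1)$. An optimal strategy for
the adversary is to colour the vertices evenly with $d+1$ colours and delete all
rainbow cells.

Let $N=\binom n{d+1}$, order the cells uniformly at random, and let $Y_m$ consist
of the first $m$ of them. This is the \emph{Linial--Meshulam process}. We measure
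time by $D_m=nm/N$, which is asymptotically the average degree, and we set
\[
  \tau=\min\{m\colon \delta(Y_m)\ge1\}.
\]
Before step $\tau$ the complex is not homologically connected, and it is
standard~\cite{MW} that w.h.p.\footnote{With high probability, that is, with
probability tending to $1$ as $n\to\infty$.} $D_\tau=(d+o(1))\log n$. Moreover,
$Y_\tau$ is w.h.p.\ homologically connected. This is due to Bollob\'as and
Thomason~\cite{BT} for $d=1$, to {\L}uczak and Peled~\cite{LP} for $d=2$, and to
Newman and Paquette~\cite{NP} in general; see also \cite{HKP,KP}.

Two earlier results are closest to ours. Haller and Truji\'c~\cite{HT}, following
work on Hamiltonicity by Nenadov, Steger and Truji\'c~\cite{NST} and by
Montgomery~\cite{Mon}, showed that for $d=1$ the resilience is $1/2+o(1)$ from the
hitting time on. Thus a random graph is as resilient as the complete graph as soon
as it is connected. In higher dimensions, the expansion estimates of Dotterrer and
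Kahle~\cite{DK} give the constant $1/(d+1)$ for homology with coefficients in
$\Z_2$, provided that $D_m/\log n\to\infty$. To our knowledge the resilience had
not been determined for integral homology, nor for any coefficients when
$D_m=O(\log n)$. It turns out that in this range the complete complex gives the
wrong prediction.

\subsection{Our results}

For an integer $r\ge2$ and $\alpha\in[1/r,1)$ let
\[
  I_r(\alpha)=1-\Big(\frac1{r\alpha}\Big)^{\alpha}
  \Big(\frac{r-1}{r(1-\alpha)}\Big)^{1-\alpha}.
\]
This function is continuous and strictly increasing, with $I_r(1/r)=0$, and
$1/I_3(1/2)=9+6\sqrt2$. Define
\[
  \varrho(a)=\begin{cases}
    1/2, & \text{if } a\le 9+6\sqrt2,\\
    I_3^{-1}(1/a), & \text{if } a>9+6\sqrt2.
  \end{cases}
\]
Our main result solves the problem in the original two-dimensional setting
of~\cite{LM}.

\begin{theorem}\label{thm:main}
Let $d=2$ and $\eps>0$. Then w.h.p.\ every $m\ge\tau$ satisfies
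\[
  \big|\res(Y_m)-\varrho(D_m/\log n)\big|\le\eps.
\]
\end{theorem}

The formula has a simple informal explanation. If $D_m=a\log n$, then deleting the
rainbow triangles of a random colouring makes about $n^{2-aI_3(\alpha)}$ edges
lose more than an $\alpha$-fraction of their triangles. A careful choice of
colouring can dispose of about $n$ such edges. The main work is to show that, for
$\alpha<1/2$, the adversary can do nothing better. In particular, the complex is
more resilient at the hitting time than it is at the end of the process.

\begin{theorem}\label{thm:hitting}
Let $d=2$ and $0<\eps<1/2$. Then w.h.p.\ $Y_\tau$ is $(1/2-\eps)$-resilient and is
not $(1/2+\eps)$-resilient.
\end{theorem}

In arbitrary dimension the process never falls below the complete complex.

\begin{theorem}\label{thm:general}
For all $d\ge2$ and $\eps>0$ there is $C$ such that w.h.p.\ the following holds.
For every $m\ge\tau$ we have $\res(Y_m)\ge\frac1{d+1}-\eps$, and if
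$D_m\ge C\log n$ then also $\res(Y_m)\le\frac1{d+1}+\eps$.
\end{theorem}

The proof does not use the hitting time theorems of \cite{LP,NP}, and so reproves
them. For $d\ge3$ we do not determine the resilience in the range
$D_m=O(\log n)$. We do show that Theorem~\ref{thm:hitting} is false for every
$d\ge15$.

Our last result concerns the \emph{Cheeger constant}, or coboundary expansion,
$h(Y;A)$ with coefficients in an abelian group $A$; it is defined in
Section~\ref{sec:prelim}. For graphs and $A=\Z_2$ this is the usual isoperimetric
constant. Benjamini, Haber, Krivelevich and Lubetzky~\cite{BHKL} proved that in
the random graph process it equals the minimum degree while the latter is
$o(\log n)$. The next theorem extends this to all dimensions and all steps.

\begin{theorem}\label{thm:cheeger}
Let $d\ge1$ and $0<\eps<1/(d+1)$. Then w.h.p., for every $m$ and every non-trivial
abelian group $A$,
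\[
  \min\big\{\delta(Y_m),(\tfrac1{d+1}-\eps)D_m\big\}\le h(Y_m;A)\le
  \min\big\{\delta(Y_m),(\tfrac1{d+1}+\eps)D_m\big\}.
\]
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown, and $n$ is always sufficiently
large. Graphs are identified with their edge sets. An \emph{apex} of a ridge
$\sigma$ in $Y$ is a vertex $v$ such that $\sigma\cup\{v\}$ is a cell of $Y$. Two
ridges are \emph{adjacent in $Y$} if their union is a cell of $Y$. Distances
between ridges, connected sets of ridges and components refer to this relation.

We use the following forms of Chernoff's inequality and of the Local Lemma (see,
e.g., \cite{AS,JLR}).

\begin{lemma}\label{lem:chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,b]$, and let
$\E Z\le\mu$. Then:
\begin{enumerate}[(i)]
\item $\Pr[|Z-\E Z|\ge t\mu]\le2e^{-t^2\mu/(3b)}$ for $0<t\le1$;
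\item if $b=1$, then $\Pr[Z\ge s]\le(e\mu/s)^s$ for $s\ge\mu$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lll}
Consider finitely many events, each determined by a non-empty set of variables
from an independent family. Suppose that for each event, the probabilities of all
events sharing a variable with it (itself included) sum to at most $1/4$. Then
with positive probability none of the events occurs.
\end{lemma}

A \emph{cochain} is a homomorphism $f$ from the group of integral $(d-1)$-chains
to an abelian group. Statements about all cochains include all choices of this
group. The \emph{support} of $f$ is the set of ridges on which it is non-zero, and
$|f|$ is its size. A \emph{restriction} of $f$ is obtained by changing its values
on some ridges to zero. We write
\[
  B(f)=\{\rho\colon \rho\text{ is a cell and } f(\partial\rho)\ne0\}.
\]
Two cochains are \emph{equivalent} if they agree on the boundary of every cell,
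and $f$ is \emph{minimal} if no equivalent cochain has smaller support. The
Cheeger constant $h(Y;A)$ is the minimum of $|B(f)\cap Y|/|f|$ over all non-zero
minimal cochains with values in $A$. If $f^1,\dots,f^k$ are the restrictions of
$f$ to the components of its support in $Y$, then
\begin{equation}\label{eq:components}
  B(f)\cap Y \text{ is the disjoint union of the sets } B(f^i)\cap Y.
\end{equation}

Part (ii) of the next lemma is from \cite{MW}; see also \cite{Gro}.

\begin{lemma}\label{lem:minimal}
Let $f$ be a minimal cochain. Then:
\begin{enumerate}[(i)]
\item every restriction of $f$ is minimal;
\item $|B(f)|\ge n|f|/(d+1)$;
\item if $d=2$ and $|f|\le\lambda n^2$ for a constant $\lambda>0$, then
$|B(f)|\ge(1/2-56\lambda)n|f|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If a restriction $f'$ is equivalent to $f''$ and $|f''|<|f'|$, then $f-f'+f''$
contradicts the minimality of $f$.

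(ii) For a vertex $v$ let $f_v(\sigma)=f(\partial(v\sigma))$ if $v\notin\sigma$,
and $f_v(\sigma)=0$ otherwise. Every cycle is the boundary of its cone with apex
$v$, so $f_v$ is equivalent to $f$. Hence $n|f|\le\sum_v|f_v|=(d+1)|B(f)|$.

(iii) Let $F$ be the support, $d_v$ the degree of $v$ in the graph $F$, and
$U=\{v\colon d_v\ge n/5\}$, so that $|U|\le10\lambda n$. An edge of $F$ avoiding
$U$ lies in at least $n/2$ triangles with no other edge of $F$, and these belong
to $B(f)$.

Now let $v\in U$. Adding the same element to all values $f(vx)$ gives an
equivalent cochain, so zero is a most frequent value of $f(vx)$. Consequently at
least $(n-1)d_v/2$ pairs $xy$ have $f(vx)\ne f(vy)$. At most
$11\lambda n^2\le55\lambda nd_v$ pairs meet $U$ or lie in $F$. The remaining ones
give at least $(1/2-56\lambda)nd_v$ triangles $vxy\in B(f)$. No triangle has been
counted twice, and the bound follows by summing.
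\end{proof}

An \emph{$\alpha$-witness} for $Y$ is a non-zero minimal cochain $f$ whose support
is connected in $Y$ and which satisfies
\begin{equation}\label{eq:witness}
  \deg_{B(f)\cap Y}(\sigma)\le\alpha\deg_Y(\sigma)\quad\text{for every ridge }\sigma.
\end{equation}

\begin{lemma}\label{lem:witness}
If $Y$ is not $\alpha$-resilient, then it has an $\alpha$-witness. Conversely, if
some cochain $f$ with $B(f)\ne\varnothing$ satisfies \eqref{eq:witness}, then $Y$
is not $\alpha$-resilient.
\end{lemma}
\begin{proof}
The boundaries of all cells generate the $(d-1)$-cycles. Hence a complex $Y'$
fails to be homologically connected exactly when some cochain $f$ has
$B(f)\ne\varnothing$ and $B(f)\cap Y'=\varnothing$. (For the forward implication,
take the quotient map by the subgroup generated by the boundaries of the cells of
$Y'$.) The second statement follows with $H=B(f)\cap Y$. For the first, take such
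an $f$ for $Y'=Y\setminus H$, pass to an equivalent minimal cochain, and restrict
it to one component using \eqref{eq:components} and Lemma~\ref{lem:minimal}(i).
\end{proof}

All our upper bounds on resilience use one construction. Let $2\le r\le d+1$, fix
an ordered set $T$ of $d+1-r$ vertices, and colour $V\setminus T$ with colours
$0,\dots,r-1$. The \emph{colour cochain} $f$ takes a fixed non-zero value on each
oriented ridge $Tv_1\cdots v_{r-1}$ in which $v_i$ has colour $i$ for every $i$,
and vanishes on the other ridges. If a cell contains two such ridges, then their
contributions cancel. Therefore
\begin{equation}\label{eq:colour}
  B(f)=\{T\cup Q\colon Q\text{ contains exactly one vertex of each colour}\}.
\end{equation}

To treat all coefficient groups together we use Hadamard's inequality, as in the
torsion bound of Kalai~\cite{Kal} that underlies \cite{HKP,LP,NP}.

\begin{lemma}\label{lem:lattice}
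Let $L\ge1$ and let $v_1,\dots,v_M\in\Z^k$ have Euclidean norm at most $L$. If no
$v_i$ lies in the lattice generated by its predecessors, then
$M\le k(1+\log_2L)$.
\end{lemma}
\begin{proof}
Consider the covolume, within its real span, of the lattice generated by
$v_1,\dots,v_i$. It starts at $1$, and its square is always a positive integer. At
most $k$ steps raise the rank, and each of them multiplies the covolume by at most
$L$. Every other step divides it by at least $2$.
\end{proof}

Let $E$ be a set of ridges, and let $\partial_E\rho\in\Z^E$ be the projection of
$\partial\rho$ to the coordinates in $E$. A \emph{fingerprint} for $E$ is a set
$S$ of at most $(d+1)|E|$ cells, each containing a ridge of $E$. Let $B(E,S)$ be
the set of cells $\rho$ for which $\partial_E\rho$ is not an integer combination
of $\{\partial_E\rho'\colon\rho'\in S\}$. This set is disjoint from $S$ and has
size at most $n|E|$. If $D=np\ge1$, then summing over all fingerprints for $E$
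gives
\begin{equation}\label{eq:weight}
  \sum_Sp^{|S|}\le\sum_{i\le(d+1)|E|}\frac{(D|E|)^i}{i!}\le(eD^{d+1})^{|E|}.
\end{equation}
The name, and the use of \eqref{eq:weight} in union bounds, come from the
container method~\cite{BMS,ST}.

\begin{lemma}\label{lem:fingerprint}
For every complex $Y$ and every cochain $f$ supported in $E$, there is a
fingerprint $S\subseteq Y$ for $E$ with $B(f)\subseteq B(E,S)$ and
$B(f)\cap Y=B(E,S)\cap Y$.
\end{lemma}
\begin{proof}
Choose cells from $Y\setminus B(f)$ one at a time, each enlarging the lattice
generated by the vectors $\partial_E\rho$ chosen so far, for as long as possible.
By Lemma~\ref{lem:lattice} with $L=\sqrt{d+1}$, the resulting set $S$ is a
fingerprint. The first property holds because $f$ vanishes on the final lattice.
The second holds because this lattice contains $\partial_E\rho$ for all
$\rho\in Y\setminus B(f)$.
\end{proof}

Finally, we need a version of the domination argument of \cite{LM,MW}. Fix
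$\eta>0$. A member $\sigma$ of a set $F$ of ridges is \emph{crowded} if at least
$\eta n$ of the $n-d$ cells containing $\sigma$ contain another member of $F$. Let
$\cE_s$ be the family of all sets that arise as the set of crowded members of some
$F$ with $|F|=s$.

\begin{lemma}\label{lem:crowded}
For every $s\ge1$ we have $|\cE_s|\le(\log n)^{3s}$.
\end{lemma}
\begin{proof}
Keep each member of $F$ independently with probability $q=\log^2n/n$. By Markov's
inequality and a union bound, with positive probability we obtain a set $F'$ of at
most $2qs$ ridges such that every crowded ridge is adjacent to a member of $F'$ in
the complete complex. There are at most $(n^d+1)^{2qs}\le2^s$ choices for $F'$.
The crowded ridges then form a subset of size at most $s$ of a known set of size
at most $2ds\log^2n$. This leaves at most $(2ed\log^2n)^s$ choices.
\end{proof}

\section{The proof}

We use the scheme of Haller and Truji\'c~\cite{HT}, which goes back to~\cite{NST}.
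The process is cut into batches, each enclosed between two binomial complexes, and
the ridges of very small degree in the smaller complex are shown to remain far
apart in the larger one. A connected obstruction therefore contains many ridges of
reasonable degree, and these absorb the error term in a global expansion estimate.
For graphs that estimate is a standard fact about edge distribution. Here it is
Proposition~\ref{prop:expansion}. To go beyond $1/3$ in dimension two, we then
show that a witness can be almost entirely recovered from $n^{1+o(1)}$ bits. The
separation of low-degree edges is needed there as well.

Give the cells independent uniform labels in $[0,1]$. Let $Y(p)$ consist of the
cells with label at most $p$, and $Y_m$ of the $m$ cells with smallest labels. Fix
a constant $0<\gamma\le1/10$. For $p\le1$ with $D:=np\ge0.9d\log n$ put
\[
  Y^-=Y(p)\qquad\text{and}\qquad Y^+=Y((1+\gamma)p).
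\]
The \emph{batch} at $p$ is the family of all $Y$ with
$Y^-\subseteq Y\subseteq Y^+$. We write $\deg^\pm$ for degrees in $Y^\pm$. An
event is \emph{likely} if it fails with probability $O(n^{-c})$ for some constant
$c>0$, uniformly in $p$. In all statements below, $\gamma$ is sufficiently small
in terms of the other constants.

Consider the $O(\log n)$ batches at $p_i=(1+\gamma/4)^i\cdot0.9d\log n/n$. Given
$m$ with $D_m\ge0.95d\log n$, take the largest $i$ with $p_i\le(1-\gamma/4)m/N$.
Then $(1+\gamma)p_i\ge(1+\gamma/4)m/N$. Applying Lemma~\ref{lem:chernoff} to the
sizes of the complexes $Y^\pm$, we see that w.h.p.
\begin{equation}\label{eq:batches}
  \text{every $Y_m$ with $m\ge\tau$ lies in one of these batches, with }
  D\le D_m\le(1+\gamma)D.
\end{equation}
A likely event holds w.h.p.\ in all these batches simultaneously, so we may work
with a single batch. By Lemma~\ref{lem:chernoff}(ii), for any constant $\kappa>0$
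it is likely that
\begin{equation}\label{eq:gain}
  \deg^+(\sigma)\le\deg^-(\sigma)+\kappa D\quad\text{for every ridge }\sigma.
\end{equation}

For $0<x<1$, call a ridge \emph{$x$-low} if $\deg^-(\sigma)\le xD$, and
\emph{tiny} if it is $(1/10)$-low. Let $\phi(x)=1-x+x\log x$. This function
decreases from $1$ to $0$ on $[0,1]$, and $\phi(1/10)>2/3$. For fixed $j$,
Markov's inequality applied to $x^{\Bin(n-j,p)}$ gives
\begin{equation}\label{eq:tail}
  \Pr[\Bin(n-j,p)\le xD]=O(e^{-\phi(x)D}).
\end{equation}

\begin{lemma}\label{lem:apart}
With probability $1-O(n^dD^2e^{-2\phi(x)D})$, no two $x$-low ridges are at
distance at most two in $Y^+$. In that case, at most half of the members of any
set of at least two ridges that is connected in $Y^+$ are $x$-low. For $x=1/10$
these conclusions are likely.
\end{lemma}
\begin{proof}
Two ridges at distance at most two lie in one cell or in two cells sharing a
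ridge. There are $O(n^{d+j})$ such configurations with $j\in\{1,2\}$ cells, each
present in $Y^+$ with probability at most $(2p)^j$. The numbers of apexes in $Y^-$
that the two ridges have outside the configuration are independent of each other
and of its presence. The first statement now follows from \eqref{eq:tail}. For the
second, assign to each $x$-low member an adjacent member. The assigned ridges are
distinct and are not $x$-low. The last statement holds because
$\frac43\cdot0.9d>d$.
\end{proof}

\begin{proposition}\label{prop:expansion}
For every $\xi>0$ the following is likely. Every cochain $f$, with support $F$,
has a restriction $f'$, with support $E$, such that every $Y$ in the batch
satisfies
\begin{align}
  \sum_{\sigma\in E}\deg_Y(\sigma)&\le D|E|+\xi D|F|,\label{eq:exp1}\\
  |B(f)\cap Y|&\ge p|B(f')|+\sum_{\sigma\in F\setminus E}\deg_Y(\sigma)-\xi D|F|.
  \label{eq:exp2}
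\end{align}
\end{proposition}
\begin{proof}
Assume $\xi<1$, and let $\xi'=\xi/(d+3)\ge\gamma$. Choose a constant $\eta>0$ with
$(2e\eta/\xi')^{\xi'D}\le n^{-d-1}$. For a set $F$ of ridges, let $M(F)$ be the
set of cells containing at least two members of $F$, at least one of which is not
crowded. Then $|M(F)|\le\eta n|F|$. It is likely that for all $s\ge1$:
\begin{enumerate}[label=(C\arabic*)]
\item $\sum_{\sigma\in E}\deg^+(\sigma)\le D|E|+2\xi'Ds$ for all $E\in\cE_s$;
\item $|B(E,S)\cap Y^-|\ge p|B(E,S)|-\xi'Ds$ for all $E\in\cE_s$ and all
fingerprints $S\subseteq Y^-$ for $E$;
\item $|M(F)\cap Y^+|\le\xi'Ds$ for all $F$ of size $s$.
\end{enumerate}
Indeed, by Lemma~\ref{lem:chernoff}(i) a single inequality in (C1) or (C2) fails
with probability at most $2e^{-cDs}$, where $c=c(d,\xi)>0$. In (C2) its failure is
independent of the event $S\subseteq Y^-$, since $S$ and $B(E,S)$ are disjoint. By
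Lemma~\ref{lem:crowded} and \eqref{eq:weight}, (C1) or (C2) fails with probability
at most
\[
  4\sum_{s\ge1}\big(\log^3n\cdot eD^{d+1}\cdot e^{-cD}\big)^s=n^{-\Omega(1)}.
\]
By Lemma~\ref{lem:chernoff}(ii), (C3) fails with probability at most
$\sum_{s\ge1}n^{ds}n^{-(d+1)s}=O(1/n)$.

Given $f$, let $s=|F|$, let $E$ be the set of crowded members of $F$, and let $f'$
be the restriction of $f$ to $E$. Then \eqref{eq:exp1} follows from (C1). By
Lemma~\ref{lem:fingerprint}, applied to $Y^-$ and $f'$, and by (C2), we have
$|B(f')\cap Y|\ge p|B(f')|-\xi'Ds$.

A cell of $B(f')\setminus M(F)$ contains no ridge of $F\setminus E$, so it lies in
$B(f)$. A cell outside $M(F)$ which contains a ridge of $F\setminus E$ contains no
other ridge of $F$, so it also lies in $B(f)$. The two kinds of cells are
distinct. By (C3), $Y$ has at least $p|B(f')|-2\xi'Ds$ cells of the first kind and
at least $\sum_{\sigma\in F\setminus E}\deg_Y(\sigma)-(d+1)\xi'Ds$ of the second.
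This proves \eqref{eq:exp2}.
\end{proof}

\begin{corollary}\label{cor:nowitness}
Let $0\le\alpha<\beta\le1$ be constants. It is likely that no $Y$ in the batch
with $\delta(Y)\ge1$ has an $\alpha$-witness all of whose restrictions $f'$
satisfy $|B(f')|\ge\beta n|f'|$.
\end{corollary}
\begin{proof}
Suppose that $f$ is such a witness, with support $F$, and let
$\Sigma=\sum_{\sigma\in F}\deg_Y(\sigma)>0$. Every cell of $B(f)$ contains a ridge
of $F$, so \eqref{eq:witness} gives $|B(f)\cap Y|\le\alpha\Sigma$. If $|F|=1$ then
$|B(f)\cap Y|=\Sigma$, a contradiction. Otherwise at least half of the ridges of
$F$ are not tiny, by Lemma~\ref{lem:apart}, and so $\Sigma\ge D|F|/20$.
Proposition~\ref{prop:expansion} now yields
\[
  |B(f)\cap Y|\ge\beta\Sigma-2\xi D|F|\ge(\beta-40\xi)\Sigma,
\]
which is a contradiction for $\xi<(\beta-\alpha)/40$.
\end{proof}

The next proposition is the main step. The majority votes in its proof are
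modelled on self-correction~\cite{BLR} and on the decoding of expander
codes~\cite{SS}.

\begin{proposition}\label{prop:two}
Let $d=2$, and let $\alpha\in(1/3,1/2)$ and $\nu\in(0,1)$ be constants. If
$I_3(\alpha)D\le(1-\nu)\log n$, then it is likely that every $Y$ in the batch with
$\delta(Y)\ge1$ is $\alpha$-resilient.
\end{proposition}
\begin{proof}
Note that $D=\Theta(\log n)$. For $\alpha'\in(\alpha,1/2)$ and $b\in(0,1/2]$ put
\[
  \beta=\beta(b)=\max\{\alpha',b\}\qquad\text{and}\qquad
  u(b)=\Big(\frac b\beta\Big)^{\beta}\Big(\frac{1-b}{1-\beta}\Big)^{1-\beta}.
\]
The function $u$ is non-decreasing, and $u(b)\to1-I_3(\alpha)$ as
$(\alpha',b)\to(\alpha,1/3)$. We can therefore fix $\alpha'$ and a small $\zeta>0$
such that
\begin{equation}\label{eq:u}
  u(b)\ge1/2\quad\text{and}\quad(1-u(b)+\zeta)D\le(1-\nu/2)\log n
  \quad\text{for all } b\in[1/3-3\zeta,1/2].
\end{equation}
Set $\kappa=(\alpha'-\alpha)/50$ and $\lambda=(1/2-\alpha')/56$. Let $\theta>0$ be
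sufficiently small in terms of $\kappa$, $\lambda$ and $\zeta$.

In this proof a \emph{witness} is an $\alpha$-witness for some $Y$ in the batch
with $\delta(Y)\ge1$. By Lemma~\ref{lem:witness}, it is enough to show that there
is none. By Lemma~\ref{lem:minimal}(i),(iii) and Corollary~\ref{cor:nowitness}, it
is likely that every witness has $|f|>\lambda n^2$.

We set aside some randomness for the end of the proof. Let $X$ be a random graph
on $V$, independent of the labels, with edge probability $n^{-\nu/4}$. Let $Y^0$
consist of the triangles of $Y^-$ with no edge in $X$. The following properties
are likely.
\begin{enumerate}[label=(P\arabic*)]
\item Every edge lies in at most $\kappa D$ triangles of $Y^+\setminus Y^-$, in at
most $\kappa D$ triangles of $Y^+$ that have another edge in $X$, and in at most
one triangle of $Y^+$ in which another edge is tiny. Only $o(n^2)$ edges are tiny
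or lie in $X$.
\item For every $U\subseteq V$ with $|U|\le\theta n$ and every graph $R$ of
maximum degree at most $\theta n$, fewer than $|R|/2+n$ edges $xy$ have at least
$\kappa D$ apexes of $Y^+$ in $U\cup N_R(x)\cup N_R(y)$.
\item For every witness $f$, at most $\theta^3n^2$ edges lie in more than
$\alpha'n$ triangles of $B(f)$.
\end{enumerate}

The four parts of (P1) follow, in order, from \eqref{eq:gain},
Lemma~\ref{lem:chernoff}(ii), Lemma~\ref{lem:apart} and Markov's inequality.

For (P2), fix $s=\lceil|R|/2+n\rceil$. There are at most $n^{7s}$ choices for $U$,
$R$ and a set of $s$ edges. If these edges violate (P2), then $Y^+$ contains at
least $\kappa Ds/3$ out of at most $3\theta ns$ specified triangles. This has
probability at most $(18e\theta/\kappa)^{\kappa Ds/3}\le n^{-8s}$, and we sum over
$s\ge n$.

For (P3), let $K$ be the set of all edges. By Lemma~\ref{lem:chernoff}(i) and
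\eqref{eq:weight}, with probability $1-e^{O(n^2\log D)-\Omega(n^2D)}$ every
$E\subseteq K$ with $|E|\ge\theta^3n^2$ and every fingerprint $S\subseteq Y^-$ for
$K$ satisfy
\[
  \sum_{e\in E}\deg_{B(K,S)\cap Y^-}(e)\ge p\sum_{e\in E}\deg_{B(K,S)}(e)-\gamma D|E|,
  \qquad \sum_{e\in E}\deg^+(e)\le(1+2\gamma)D|E|.
\]
If (P3) failed for $f$, we could take for $E$ the offending edges and for $S$ the
fingerprint given by Lemma~\ref{lem:fingerprint}. Then \eqref{eq:witness} would
give $\alpha'-\gamma\le\alpha(1+2\gamma)$, which is false for small $\gamma$.

\medskip
For a cochain $g$, the \emph{$g$-vote} of a vertex $z$ on an oriented edge $xy$ is
$g(xz)+g(zy)$, where $g(vv)=0$. Thus $xyz\in B(g)$ exactly when this vote differs
from $g(xy)$. The \emph{pattern} of $g$ records, for each edge $xy$, the partition
of $V\setminus\{x,y\}$ into classes of equal votes.

Let $w=\lceil\log^2n\rceil$ and $t=\lceil\log_2n\rceil$. Given a cochain $f$ and a
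sequence $W\in V^w$, we define cochains $g_0,\dots,g_t$. The value $g_0(xy)$ is
the strict majority value among the $f$-votes of the terms of $W$. The value
$g_{i+1}(xy)$ is the strict majority value among the $g_i$-votes of the apexes of
$xy$ in $Y^0$. Where there is no strict majority, the value is zero.

\begin{claim}\label{cl:patterns}
As $f$ and $W$ vary, $g_0$ has at most $e^{O(n\log^4n)}$ possible patterns. For
each fixed $Y^0$, the same bound holds for $g_t$.
\end{claim}
\begin{proof}
Fix one of the $n^w$ sequences $W$. We run the computation symbolically, writing
each value of $g_i$ as an integer combination, of $\ell^1$-norm at most $2^{i+1}$,
of the at most $wn$ unknowns $f(zx)$ with $z$ in $W$. To find the majorities and
the final pattern we ask at most $n^5$ questions, each determined by the earlier
answers. Every question asks whether a given combination of norm at most
$2^{t+3}\le16n$ evaluates to zero.

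Call a question \emph{informative} if the answer is yes and its vector lies
outside the lattice generated by the vectors of earlier questions answered yes. By
Lemma~\ref{lem:lattice} there are $O(n\log^3n)$ informative questions. Their
positions determine all answers, since any other question is answered yes exactly
when its vector lies in the current lattice. There are $e^{O(n\log^4n)}$ choices
for these positions.
\end{proof}

Call an edge \emph{special} if its degree in $Y^0$ is at most $D/20$. All edges of
$X$ are special, and by (P1) every other special edge is tiny.

\begin{claim}\label{cl:decode}
Assume (P1)--(P3). For every witness $f$ there are $W\in V^w$, a set
$U\subseteq V$ with $|U|\le\theta n$, and a graph $R$ with $|R|\le3n$ such that:
\begin{enumerate}[(i)]
\item $g_t=f$ on every non-special edge that avoids $U$ and is not in $R$;
\item every vertex outside $U$ lies in at most $\theta n$ special edges, at most
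$\theta n$ edges of $R$, and at most $\theta n$ edges on which $g_0\ne f$.
\end{enumerate}
\end{claim}
\begin{proof}
Choose $W$ uniformly at random. As $\alpha'<1/2$, an edge lying in at most
$\alpha'n$ triangles of $B(f)$ has $g_0=f$ with probability $1-e^{-\Omega(w)}$. By
(P3) we can thus fix $W$ so that $g_0\ne f$ on at most $\theta^3n^2$ edges. Let
$U_0$ consist of the vertices lying in more than $\theta n$ such edges or in more
than $\theta n$ special edges. Then $|U_0|\le3\theta^2n$.

Let $E_i$ be the set of non-special edges on which $g_i\ne f$. Given $U_i$, let
$R_i$ be the set of edges of $E_i$ avoiding $U_i$. Obtain $U_{i+1}$ by adding to
$U_i$ every vertex that lies in more than $\theta n$ edges of $E_{i+1}$ avoiding
$U_i$. Each $R_i$ has maximum degree at most $\theta n$. We show by induction on
$i\le t$ that
\[
  |R_i|\le2^{-i}\theta^3n^2+2n\qquad\text{and}\qquad
  |U_i|\le(5-2^{1-i})\theta^2n+4i/\theta\le\theta n.
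\]
Both bounds hold for $i=0$.

Let $xy$ be a non-special edge, of degree $k>D/20$ in $Y^0$. By (P1) its degree in
$Y^+$ is at most $k+2\kappa D$. So by \eqref{eq:witness}, at most
$\alpha k+\kappa D$ of its triangles in $Y^0$ belong to $B(f)$. At most one of its
triangles in $Y^0$ contains a special edge. If fewer than $\kappa D$ of them have
another edge in $E_i$, then the number of $g_i$-votes different from $f(xy)$ is at
most $\alpha k+2\kappa D+1<k/2$, and hence $xy\notin E_{i+1}$.

It follows that every edge $xy\in E_{i+1}$ avoiding $U_i$ has at least $\kappa D$
apexes in $U_i\cup N_{R_i}(x)\cup N_{R_i}(y)$. By (P2) there are at most
$2^{-i-1}\theta^3n^2+2n$ such edges. This bounds $|R_{i+1}|$, and it shows that at
most $2^{-i}\theta^2n+4/\theta$ vertices are added to $U_i$. The induction is
complete, and we take $U=U_t$ and $R=R_t$.
\end{proof}

Fix a witness $f$, and take $W$, $U$ and $R$ from Claim~\ref{cl:decode}. Call an
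edge \emph{split} if it avoids $U$ and no class of equal $g_0$-votes on it has
more than $(2/3+2\zeta)n$ vertices. By Lemma~\ref{lem:minimal}(ii), the edges in
the support of $f$ lie on average in at least $n/3$ triangles of $B(f)$. Hence at
least $\zeta\lambda n^2$ edges lie in at least $(1/3-\zeta)n$ such triangles.
Discard those that meet $U$ or are exceptional in (P3). On each remaining edge, no
value receives more than $(2/3+\zeta)n$ of the $f$-votes, so the edge is split by
Claim~\ref{cl:decode}(ii). Thus there are at least $\zeta\lambda n^2/2$ split
edges.

The set of split edges is determined by $U$ and the pattern of $g_0$. By
Claim~\ref{cl:patterns}, it belongs to a deterministic family of $e^{O(n\log^4n)}$
sets. By Lemma~\ref{lem:chernoff}(i), it is likely that every member of this
family of size at least $\zeta\lambda n^2/2$ contains at least $n^{2-\nu/3}$ edges
of $X$. We assume this from now on.

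For a split edge $xy\in X$, let $Z$ be the set of vertices $z\notin U\cup\{x,y\}$
for which neither $xz$ nor $yz$ is special or in $R$. By Claim~\ref{cl:decode} we
have $|Z|\ge(1-6\theta)n$, the $f$-votes and $g_t$-votes agree on $Z$, and each
class of equal votes in $Z$ has size at most $(2/3+2\zeta+2\theta)n$. We can
therefore partition $Z$ into two unions of classes $Z'$ and $Z''$ with
\[
  (1/3-3\zeta)n\le|Z'|\le|Z''|.
\]
To do so, collect classes in decreasing order of size until their union has at
least $(1/3-3\zeta)n$ vertices, breaking ties by a fixed rule.

Call the collection of triples $(xy,Z',Z'')$ so obtained the \emph{test} of $f$.
Given $X$ and $Y^0$, the test is determined by $U$, $R$ and the patterns of $g_0$
and $g_t$. It therefore belongs to a family of $e^{O(n\log^4n)}$ collections which
depends only on $X$ and $Y^0$. We keep in this family only the collections with at
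least $n^{2-\nu/3}$ triples, all satisfying the size bounds above.

Now condition on $X$ and $Y^0$, and fix a collection in this family. For a triple
$(xy,Z',Z'')$ in it, let $b=|Z'|/|Z|$, $\beta=\beta(b)$, $u=u(b)$ and $D'=p|Z|$.
Call the triple \emph{fatal} if, among the vertices $z$ with $xz,yz\notin X$, the
edge $xy$ has in $Y^-$ exactly $\lfloor u\beta D'\rfloor$ apexes in $Z'$, exactly
$\lfloor u(1-\beta)D'\rfloor$ apexes in $Z''$, and no others. This event involves
only triangles whose unique edge in $X$ is $xy$. Hence these events are mutually
independent and are unaffected by the conditioning on $Y^0$. The definition of $u$
gives
\[
  \beta\log\frac{u\beta}{b}+(1-\beta)\log\frac{u(1-\beta)}{1-b}=0.
\]
So by Stirling's formula and \eqref{eq:u}, a triple is fatal with probability at
least
\[
  e^{-(1-u)D'-o(D)}(1-p)^{6\theta n}\ge e^{-(1-u+\zeta)D}\ge n^{-1+\nu/2}.
\]
The probability that the collection has no fatal triple is thus at most
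$\exp(-n^{1+\nu/6})$. By a union bound, it is likely that every collection in the
family has a fatal triple.

Finally, take a fatal triple in the test of a witness $f$ for $Y$. No value occurs
as an $f$-vote in both $Z'$ and $Z''$, so in one of these sets every vote differs
from $f(xy)$. Since $\alpha'\le\beta\le1/2$, we get
\[
  \deg_{B(f)\cap Y}(xy)\ge u\alpha'D'-1>\alpha(uD'+2\kappa D)\ge\alpha\deg_Y(xy),
\]
where the last step uses (P1). This contradicts \eqref{eq:witness}.
\end{proof}

We can now pass from batches to the process.

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:general}]
By Lemma~\ref{lem:minimal}, every witness satisfies the condition of
Corollary~\ref{cor:nowitness} with $\beta=1/(d+1)$. Together with
Lemma~\ref{lem:witness} and \eqref{eq:batches}, this gives the lower bound in
Theorem~\ref{thm:general}.

For Theorem~\ref{thm:main}, fix $1/3=\alpha_0<\alpha_1<\dots<\alpha_k=1/2$ with
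gaps at most $\eps/4$. Fix $\nu\in(0,1/2)$ such that
$I_3(\alpha_{j+1})\ge(1+3\nu)I_3(\alpha_j)$ for all $j$. Given $m\ge\tau$, write
$\varrho=\varrho(D_m/\log n)$ and choose $j$ with
$\alpha_j\le\varrho\le\alpha_{j+1}$. We have $I_3(\varrho)D_m\le\log n$, with
equality if $\varrho<1/2$. If $j\le1$, the bound follows from
Theorem~\ref{thm:general} with $\eps/2$. Otherwise the batch in \eqref{eq:batches}
satisfies $I_3(\alpha_{j-1})D\le(1-\nu)\log n$, and Proposition~\ref{prop:two}
gives $\res(Y_m)\ge\alpha_{j-1}\ge\varrho-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheeger}]
A cochain supported on one ridge is minimal, so $h(Y;A)\le\delta(Y)$. This settles
all $m<\tau$, and by \eqref{eq:batches} it remains to consider one batch.

Take the colour cochain $f$ with $r=d+1$ and a fixed balanced colouring. Each
ridge lies in at most $\lceil n/(d+1)\rceil$ cells of $B(f)$. Hence every cochain
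equivalent to $f$ has support of size at least $|B(f)|/\lceil n/(d+1)\rceil$. It
is likely that $|B(f)\cap Y^+|\le(1+2\gamma)p|B(f)|$, and the upper bound follows.

For the lower bound, let $b=\min\{\delta(Y),(\frac1{d+1}-\frac\eps2)D\}$. By
\eqref{eq:components}, it suffices to prove that $|B(f)\cap Y|\ge b|F|$ for every
minimal $f$ with connected support $F$. This is clear if $|F|=1$, so let
$|F|\ge2$. Proposition~\ref{prop:expansion} and Lemma~\ref{lem:minimal} give
\begin{equation}\label{eq:cheeger}
  |B(f)\cap Y|\ge\sum_{\sigma\in F}\min\Big\{\deg_Y(\sigma),\frac D{d+1}\Big\}-\xi D|F|.
\end{equation}
If $D\ge7d\log n$, then by \eqref{eq:tail} it is likely that all degrees exceed
$D/2$, and we are done.

Otherwise define $x$ and $y$ by $\phi(x)D=0.6d\log n$ and $\phi(y)D=0.8d\log n$.
Since $\phi(y)-\phi(x)\ge1/35$, we have $x-y\ge c$ for an absolute constant $c>0$.
By Stirling's formula, a given ridge has $\deg^+(\sigma)\le yD$ with probability
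at least $e^{-(\phi(y)+\gamma+o(1))D}\ge n^{-0.9d}$. Two ridges share at most one
cell, so the probability that this happens to both is at most $(1-2p)^{-2}$ times
the product of the two probabilities. By Chebyshev's inequality, it is likely that
$\delta(Y^+)\le yD$.

By Lemma~\ref{lem:apart}, it is also likely that at least half of the ridges of
every such $F$ have degree greater than $xD\ge\delta(Y)+cD$. Every term of the sum
in \eqref{eq:cheeger} is at least $b$, and the terms of these ridges are at least
$b+\min\{c,\eps/2\}D$. Taking $\xi=\min\{c,\eps/2\}/2$ completes the proof.
\end{proof}

It remains to give strategies for the adversary. A fixed colouring does not work
when $D$ is a small multiple of $\log n$, so we choose one with the Local Lemma.

\begin{proposition}\label{prop:adversary}
Let $d\ge2$ and $2\le r\le d+1$, and let $\alpha\in(1/r,1)$ and $\nu,C>0$ be
constants. Suppose that
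\[
  1.6(r-1)\log n\le D\le C\log n\qquad\text{and}\qquad I_r(\alpha)D\ge(r-2+\nu)\log n.
\]
Then it is likely that no $Y$ in the batch is $\alpha$-resilient.
\end{proposition}
\begin{proof}
Choose a constant $\alpha'\in(1/r,\alpha)$ such that $I:=I_r(\alpha')$ satisfies
$ID\ge(r-2+\nu/2)\log n$. Fix a set $T$ of $d+1-r$ vertices, and let $\cR$ be the
set of ridges containing $T$, so that $|\cR|\le n^{r-1}$. By \eqref{eq:tail}, with
probability $1-O(n^{r-1}De^{-2D/3})$ there is no tiny ridge in $\cR$ or in any
cell of $Y^+$ containing $T$. This event is therefore likely. It is also likely
that all degrees are $O(\log n)$, and that \eqref{eq:gain} holds with
$\kappa=(\alpha-\alpha')/20$.

For a vertex $v$, let $S_v$ be the sum of $(1-I)^{\deg^-(\sigma)}$ over all
non-tiny $\sigma\in\cR$ that have $v$ as an apex in $Y^-$. Fix a constant $c>0$
such that $(1-I)^{D/10}\le n^{-c}$ and $|\cR|pe^{-ID}\le n^{-c}$. Every ridge
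contributes at most $n^{-c}$ to $S_v$. For any fixed number $j$ of distinct
ridges, the expected product of their contributions is $O((pe^{-ID})^j)$. To see
this, count only the apexes other than $v$ that lie outside all $j$ ridges. These
counts are independent of each other and of the cells through $v$, and
$\E(1-I)^{\Bin(n-O(1),p)}=O(e^{-ID})$. It follows that
$\E S_v^\ell=O(n^{-c\ell})$ for every fixed $\ell$. By Markov's inequality with
$\ell$ large, it is likely that $S_v\le n^{-c/2}$ for all $v$.

Fix $Y^\pm$ with these properties, and colour $V\setminus T$ uniformly at random
with $r$ colours. Call $\sigma\in\cR$ \emph{bad} if some colour appears on more
than $\alpha'\deg^-(\sigma)$ of its apexes in $Y^-$. The relative entropy form of
Chernoff's inequality states that $\Pr[\Bin(k,1/r)\ge\alpha'k]\le(1-I)^k$. Thus
$\sigma$ is bad with probability at most $r(1-I)^{\deg^-(\sigma)}$. The sum of
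these probabilities over the ridges sharing an apex with a given ridge is
$O(n^{-c/2}\log n)$. By Lemma~\ref{lem:lll}, some colouring has no bad ridge.
Recolour at most $r$ vertices so that every colour is used, and let $f$ be the
colour cochain. Then $B(f)\ne\varnothing$.

Let $Y$ be in the batch. By \eqref{eq:colour}, every $\sigma\in\cR$ satisfies
\[
  \deg_{B(f)\cap Y}(\sigma)\le\alpha'\deg^-(\sigma)+r+\kappa D\le\alpha\deg_Y(\sigma).
\]
A ridge outside $\cR$ lies in at most one cell of $B(f)\cap Y$, and if it lies in
one then it is not tiny. Hence \eqref{eq:witness} holds, and
Lemma~\ref{lem:witness} applies.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:general}]
Fix a balanced colouring with $d+1$ colours. If $C$ is large and
$D\ge(C/2)\log n$, then by Lemma~\ref{lem:chernoff} it is likely that every ridge
has at least $(1-\gamma)D$ apexes in $Y^-$, and at most $(1+2\gamma)D/(d+1)$
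apexes of each colour in $Y^+$. The colour cochain, Lemma~\ref{lem:witness} and
\eqref{eq:batches} then give the upper bound in Theorem~\ref{thm:general}.

Since $\varrho\ge1/3$, this also proves the upper bound in Theorem~\ref{thm:main}
when $D_m\ge C\log n$. For the remaining $m$, use the notation from the proof of
the lower bound. If $j+2<k$, then $I_3(\alpha_{j+2})D\ge(1+\nu)\log n$, and in
particular $D>17\log n$. Proposition~\ref{prop:adversary} with $r=3$ gives
$\res(Y_m)\le\alpha_{j+2}\le\varrho+\eps$. If $j+2\ge k$, then
$\varrho\ge1/2-\eps/2$. Assuming, as we may, that $\eps<1$, we apply the
proposition with $r=2$, with $\alpha=1/2+\eps/2$, and with $I_2(\alpha)$ in the
role of $\nu$. Its hypotheses hold because $D\ge1.8\log n$.
\end{proof}

Theorem~\ref{thm:hitting} is the case $m=\tau$ of Theorem~\ref{thm:main}. Finally,
$15I_4(1/2)=15(1-\sqrt3/2)>2$. So Proposition~\ref{prop:adversary} with $r=4$
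gives a constant $\alpha<1/2$ such that, for every fixed $d\ge15$, w.h.p.\
$Y_\tau$ is not $\alpha$-resilient.

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, 4th ed.,
Wiley, 2016.

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij, Independent sets in
hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{BHKL} I.~Benjamini, S.~Haber, M.~Krivelevich, and E.~Lubetzky, The
isoperimetric constant of the random graph process, \emph{Random Structures
Algorithms} 32 (2008), 101--114.

\bibitem{BLR} M.~Blum, M.~Luby, and R.~Rubinfeld, Self-testing/correcting with
applications to numerical problems, \emph{J. Comput. System Sci.} 47 (1993),
549--595.

\bibitem{BT} B.~Bollob\'as and A.~Thomason, Random graphs of small order,
\emph{North-Holland Math. Stud.} 118 (1985), 47--97.

\bibitem{DK} D.~Dotterrer and M.~Kahle, Coboundary expanders, \emph{J. Topol.
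Anal.} 4 (2012), 499--514.

\bibitem{Gro} M.~Gromov, Singularities, expanders and topology of maps. Part 2,
\emph{Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem{HT} L.~Haller and M.~Truji\'c, On resilience of connectivity in the
evolution of random graphs, arXiv preprint, 2018.

\bibitem{HKP} C.~Hoffman, M.~Kahle, and E.~Paquette, The threshold for integer
homology in random $d$-complexes, \emph{Discrete Comput. Geom.} 57 (2017),
810--823.

\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random graphs},
Wiley, 2000.

\bibitem{KP} M.~Kahle and B.~Pittel, Inside the critical window for cohomology of
random $k$-complexes, \emph{Random Structures Algorithms} 48 (2016), 102--124.

\bibitem{Kal} G.~Kalai, Enumeration of $\mathbb Q$-acyclic simplicial complexes,
\emph{Israel J. Math.} 45 (1983), 337--351.

\bibitem{LM} N.~Linial and R.~Meshulam, Homological connectivity of random
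2-complexes, \emph{Combinatorica} 26 (2006), 475--487.

\bibitem{LP} T.~{\L}uczak and Y.~Peled, Integral homology of random simplicial
complexes, \emph{Discrete Comput. Geom.} 59 (2018), 131--142.

\bibitem{MW} R.~Meshulam and N.~Wallach, Homological connectivity of random
$k$-dimensional complexes, \emph{Random Structures Algorithms} 34 (2009),
408--417.

\bibitem{Mon} R.~Montgomery, Hamiltonicity in random graphs is born resilient,
\emph{J. Combin. Theory Ser. B} 139 (2019), 316--341.

\bibitem{NST} R.~Nenadov, A.~Steger, and M.~Truji\'c, Resilience of perfect
matchings and Hamiltonicity in random graph processes, \emph{Random Structures
Algorithms} 54 (2019), 797--819.

\bibitem{NP} A.~Newman and E.~Paquette, The integer homology threshold in
$Y_d(n,p)$, arXiv:1808.10647.

\bibitem{ST} D.~Saxton and A.~Thomason, Hypergraph containers, \emph{Invent.
Math.} 201 (2015), 925--992.

\bibitem{SS} M.~Sipser and D.~A. Spielman, Expander codes, \emph{IEEE Trans.
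Inform. Theory} 42 (1996), 1710--1722.

\bibitem{SV} B.~Sudakov and V.~H. Vu, Local resilience of graphs, \emph{Random
Structures Algorithms} 33 (2008), 409--433.

\end{thebibliography}

\end{document}
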